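\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}

\title{Explicit Windows for Sparse\\ Time--Frequency Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a closed formula for a window of constant modulus in $\C^n$ with which Basis Pursuit stably recovers Gabor representations having $n^{1-o(1)}$ terms. Nothing is chosen at random. The time shifts range up to $n^{1-o(1)}$, the frequency shifts range over all of $\Z_n$, and terms with the same time shift must be $n^{o(1)}$ apart in frequency. With $n^{o(1)}$ explicit input signals no such conditions are needed: every operator that is a combination of at most $n$ time--frequency shifts is identified. We also treat separated shifts off the grid, and give an identification scheme running in time $n^{1+o(1)}$. Earlier worst case guarantees for explicit windows end at sparsity of order $\sqrt n$.
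\end{abstract}

\section{Introduction}

A radar scene or a mobile communication channel acts on a transmitted signal as a superposition of delays and Doppler shifts. Usually only a few of the possible shifts are present, and compressed sensing suggests finding them by $\ell_1$-minimization. This is known to work very well for random signals. A transmitter, however, uses one specific signal, and no efficient test is known which certifies that a given random draw is as good as the theory predicts. We therefore ask for signals that can be written down and proved to work for every sparse channel.

Let $e(s)=e^{2\pi i s}$. The time--frequency shift by $\lambda=(k,\ell)\in\Z_n\times\Z_n$ acts on $\C^n$ by
\[
(\pi(\lambda)h)_q=e(\ell q/n)\,h_{q+k \bmod n}.
\]
The Gabor synthesis matrix $\Psi_g\in\C^{n\times n^2}$ of a window $g$ has the columns $\pi(\lambda)g$. Thus
\begin{equation}\label{eq:Gamma}
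\Psi_gx=\Gamma g,\qquad\text{where}\quad \Gamma=\sum_\lambda x_\lambda\pi(\lambda).
\end{equation}
We consider two forms of the recovery problem, both taken from \cite{PR,PRTa}.

\medskip\noindent
{\bf Objective 1.} Find an explicit window $g$ such that sparse vectors $x$ can be computed efficiently and stably from $\Psi_gx$.

\medskip\noindent
{\bf Objective 2.} Find a short explicit list of inputs $g_1,\dots,g_D$ such that every operator \eqref{eq:Gamma} with sparse $x$ can be identified in this way from $\Gamma g_1,\dots,\Gamma g_D$.

\medskip
For a measurement matrix $\Psi$ and data $y$ with $\|y-\Psi x\|_2\le\eta$, Basis Pursuit is the convex program
\begin{equation}\label{eq:BP}
\min_{x'}\|x'\|_1\quad\text{subject to}\quad\|\Psi x'-y\|_2\le\eta .
\end{equation}
The following is known for $\Psi=\Psi_g$ and $\eta=0$.

\begin{theorem}\label{thm:known}
\begin{itemize}
\item[(a)] {\rm\cite{PRTa,HS}} For prime $n\ge5$ and the Alltop window $g_q=n^{-1/2}e(q^3/n)$, all $S$-sparse vectors are recovered if $S<(\sqrt n+1)/2$.
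\item[(b)] {\rm\cite{PR}} If $g$ has constant modulus and independent uniform phases, a fixed $S$-sparse vector is recovered with high probability if $S\le cn/\log n$.
\item[(c)] {\rm\cite{KMR}} For the same random window, with high probability all $S$-sparse vectors are recovered if $S\le cn/\log^4n$.
\end{itemize}
\end{theorem}

Part (c) improves on \cite{PRTr}. Pfander and Rauhut \cite{PR} pointed to the difficulty of obtaining an analogue of (b) for the Alltop window. In fact there is none.

\begin{proposition}\label{prop:alltop}
For the Alltop window there is a $(2\lceil\sqrt n\rceil-1)$-sparse vector that Basis Pursuit does not recover, even if only the time shifts $0$ and $1$ are admitted. Its frequencies are at least $(\frac12-o(1))\sqrt n$ apart.
\end{proposition}

To our knowledge, no worst case guarantee for Basis Pursuit beyond the square root of the number of measurements has been available for either objective. The Alltop window does better when the support is random \cite{PRTa,BCJ}. Full spark windows \cite{Mal} make $x$ unique for $S\le n/2$, but this provides neither stability nor success of \eqref{eq:BP}. The explicit restricted isometries of Bourgain et al.\ \cite{BDFKK} and of K\"ummerle and Mixon \cite{KM} pass the square root, the latter with exponent $2/3$. They have only slightly more columns than rows and do not address the above objectives. Adjacency matrices of expanders permit $\ell_1$-recovery at almost linear sparsity \cite{BGIKS,GUV}, and Cheraghchi and Indyk \cite{CI} realized such measurements by samples of the Walsh--Hadamard transform. In our problem, however, the rows cannot be designed one at a time, since the window determines all of them.

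In this paper we raise the exponent $1/2$ to $1-o(1)$. For Objective~2 this holds without any condition on the support. For Objective~1 we give up factors $n^{o(1)}$ in the range of time shifts and in the frequency resolution.

The starting point is that a chirp sums the coefficients of an operator along the cosets of a Lagrangian subspace of phase space. This is familiar in radar, and it underlies the fast methods of \cite{FG,Za}. We exhibit chirps on $\F_p^r$ whose cosets form exactly the expander that Kalev and Ta-Shma \cite{KT} obtained from multiplicity codes. We then show that, on writing integers in base $p$, the time--frequency shifts of $\Z_n$ and of $\F_p^r$ can be exchanged at a cost small enough to be absorbed by the expansion.

Section~\ref{sec:results} states the results. Section~\ref{sec:chirps} analyzes the chirps, and Section~\ref{sec:digits} makes the passage to cyclic groups. Recovery by Basis Pursuit is proved in Section~\ref{sec:BP}, recovery off the grid in Section~\ref{sec:offgrid}, and fast recovery in Section~\ref{sec:fast}.

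We write $\|z\|_{(K)}$ for the sum of the $K$ largest moduli of the entries of $z$, which is a norm, and $\sigma_K(z)=\|z\|_1-\|z\|_{(K)}$. We will use that
\begin{equation}\label{eq:dual}
|\langle z,z'\rangle|\le A\|z\|_{(K)}\qquad\text{if }\|z'\|_\infty\le A\text{ and }\|z'\|_1\le AK.
\end{equation}
The restriction of $x$ to $\Lambda$ is $x_\Lambda$, the Frobenius norm is $\|\cdot\|_F$, and $\|s\|$ is the distance of $s\in\R$ to $\Z$. The symbol $\E$ denotes the average over a finite set, and $c,C$ denote positive absolute constants.

\section{Statement of Results}\label{sec:results}

Throughout, $n$ is any sufficiently large integer, and
\begin{equation}\label{eq:rL}
r=\Big\lceil\Big(\frac{\log n}{\log\log n}\Big)^{1/3}\Big\rceil,\qquad
L=L(n)=\exp\big(C_0(\log n)^{2/3}(\log\log n)^{1/3}\big)=n^{o(1)},
\end{equation}
with a large absolute constant $C_0$.

To define our window, let $p$ be the largest prime with $p^{r+1}\le n$. Let $m_0,m_1,\dots$ be the base $p$ digits of $m\in\{0,\dots,n-1\}$, and put
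\begin{equation}\label{eq:window}
g_m=\frac1{\sqrt n}\;e\Big(\frac1p\sum_{i,j=0}^{r-1}(i+j+1)^{-1}\,m_i\,m_j\,m_r^{\,i+j+1}\Big),
\end{equation}
where inverses are taken modulo $p$. The dictionary is indexed by
\[
\Omega=\{(k,\ell):\ 0\le k\le n/L,\ \ell\in\Z_n\}.
\]
A set $\Lambda\subset\Omega$ is called \emph{separated} if any two of its points with the same time shift $k$ have frequencies at cyclic distance at least $L$. Points with different time shifts are not constrained.

\begin{theorem}\label{thm:one}
Let $g$ be the window \eqref{eq:window}, and let $\Psi$ consist of the columns of $\Psi_g$ indexed by $\Omega$. Let $\Lambda\subset\Omega$ be any separated set with $|\Lambda|=S\le n/L$. If $x\in\C^\Omega$ and $\|y-\Psi x\|_2\le\eta$, then every solution $x^\sharp$ of \eqref{eq:BP} satisfies
\[
\|x-x^\sharp\|_1\le4\|x_{\Omega\setminus\Lambda}\|_1+8\sqrt S\,\eta .
\]
In particular, every $x$ supported on such a set is recovered exactly from $\Psi x$.
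\end{theorem}

\begin{remark}
Keep only the frequencies $\ell\le n-\lceil L\rceil$ that are multiples of $\lceil L\rceil$. Then every support is separated. We obtain an explicit Gabor matrix with $n$ rows and $n^{2-o(1)}$ columns for which Basis Pursuit recovers \emph{all} vectors of sparsity $n^{1-o(1)}$. No matrix of this size can do so beyond sparsity $Cn/\log n$, see \cite[Chapter 10]{FR}.
\end{remark}

The second theorem concerns all $n^2$ shifts, all supports and all sparsity levels.

\begin{theorem}\label{thm:many}
For $1\le S\le n^2$ there are explicit vectors $g_1,\dots,g_D\in\C^n$ with entries of modulus $n^{-1/2}$ and with
\[
D\le(1+S/n)\,L
\]
such that the following holds for $\Psi x=D^{-1/2}(\Psi_{g_1}x,\dots,\Psi_{g_D}x)$. If $x\in\C^{\Z_n\times\Z_n}$ and $\|y-\Psi x\|_2\le\eta$, then every solution $x^\sharp$ of \eqref{eq:BP} satisfies
\[
\|x-x^\sharp\|_1\le4\sigma_S(x)+8\sqrt S\,\eta .
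\]
\end{theorem}

The $g_i$ are truncations of the chirps \eqref{eq:chirp}. Counting dimensions shows that any method needs at least $\max\{1,S/n\}$ inputs, so $D$ is optimal up to the factor $2L$.

\begin{remark}
Theorem~\ref{thm:many} also yields single windows for lattices. Let $N=dn$ with $\gcd(d,n)=1$ and $d\ge2L(n)$. Under $\Z_N\cong\Z_d\times\Z_n$, the shifts from $d\Z_N\times d\Z_N$ act on the second factor only. Take a window whose $d$ rows include the $g_i$ for $S=n$. Basis Pursuit then recovers every $N/d$-sparse expansion over this lattice, and one may take $d=N^{o(1)}$.
\end{remark}

Physical delays and Doppler shifts do not lie on a grid. For odd $n$, let $\mathcal D(s)=n^{-1}\sum_{|j|<n/2}e(js/n)$. For a complex measure $\nu$ on $(\R/n\Z)^2$, let $x(\nu)$ be given by
\[
x(\nu)_{k,\ell}=\int\mathcal D(s_1-k)\,\mathcal D(s_2-\ell)\,d\nu(s).
\]
The corresponding operator \eqref{eq:Gamma} is the superposition, with weights $\nu$, of fractional time--frequency shifts. This is the super-resolution radar model of \cite{HMS}, where recovery is proved for a random input and random signs.

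\begin{theorem}\label{thm:offgrid}
There is an absolute constant $\Delta$ with the following property. Let $n$ be odd and let $S,\Psi$ be as in Theorem~\ref{thm:many}. Every measure $\nu_0$ that consists of at most $S$ atoms at mutual distance at least $\Delta$ is the unique minimizer of the total variation $\|\nu\|_{TV}$ subject to $\Psi x(\nu)=\Psi x(\nu_0)$.
\end{theorem}

Basis Pursuit has $n^2$ unknowns. With tapered inputs one can instead work in time almost linear in $n+S$. We count arithmetic operations, comparisons, roundings and evaluations of elementary functions at unit cost.

\begin{theorem}\label{thm:fast}
For $1\le S\le n^2$ there are at most $(1+S/n)L$ explicit vectors and a deterministic algorithm with the following property. From the images of these vectors under any operator \eqref{eq:Gamma}, it computes in $(n+S)L$ operations an $S$-sparse $x^\sharp$ with
\[
\|x-x^\sharp\|_1\le2\sigma_S(x)+n^{-c\log n}\|x\|_1 .
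\]
\end{theorem}

\begin{remark}
We do not obtain a single explicit window that works beyond order $\sqrt n$ for all supports in $\Z_n\times\Z_n$. That problem remains open. Our error bounds are in $\ell_1$, and no restricted isometry property is claimed. The constants are not optimized, and the results are asymptotic.
\end{remark}

\section{Expanding families of chirps}\label{sec:chirps}

\subsection{Chirps over a finite field}

Let $p>2r$ be any prime, $P=p^r$ and $\omega=e(1/p)$. We identify $q\in V=\F_p^r$ with the polynomial $q(U)=\sum_{i<r}q_iU^i$. For a polynomial $f$ of degree at most $2r-2$ we use the formal integral $\int_0^\alpha f=\sum_if_i\alpha^{i+1}/(i+1)$.

The time--frequency shifts on $\C^V$ are
\[
(\Pi(\mu)h)(q)=\omega^{\xi\cdot q}h(q+\kappa),\qquad\mu=(\kappa,\xi)\in V^2 .
\]
They form an orthogonal basis of the $P\times P$ matrices. Thus $Y=\sum_\mu\widehat Y(\mu)\Pi(\mu)$ with
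\begin{equation}\label{eq:hat}
\widehat Y(\kappa,\xi)=\frac1P\sum_qY(q,q+\kappa)\,\omega^{-\xi\cdot q},\qquad
\Tr(Z^*Y)=P\langle\widehat Y,\widehat Z\rangle .
\end{equation}

Fix $t\in\{0,\dots,r\}$. For $\alpha\in\F_p$ and $b\in\F_p^t$ define
\begin{equation}\label{eq:chirp}
\gamma_{\alpha,b}(q)=\omega^{\int_0^\alpha q^2\;+\;\sum_{j<t}b_jq^{(j)}(\alpha)} .
\end{equation}
We attach to $\mu=(\kappa,\xi)$ a linear form on $V$ and a label,
\[
\varphi_{\mu,\alpha}(q)=\xi\cdot q+2\int_0^\alpha\kappa q,\qquad
h_\alpha(\mu)=\big(\varphi_{\mu,\alpha};\,\kappa(\alpha),\dots,\kappa^{(t-1)}(\alpha)\big).
\]
The fibers of $h_\alpha$ are called \emph{$\alpha$-cells}. Expanding the square gives
\begin{equation}\label{eq:action}
\overline{\gamma_{\alpha,b}(q)}\,(\Pi(\mu)\gamma_{\alpha,b})(q)
=\omega^{\int_0^\alpha\kappa^2}\;\omega^{\varphi_{\mu,\alpha}(q)+\sum_{j<t}b_j\kappa^{(j)}(\alpha)} .
\end{equation}
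The last factor is a character of $(q,b)\in V\times\F_p^t$. Two points $\mu$ give the same character exactly when they lie in the same cell. Hence the Fourier coefficients of $(q,b)\mapsto\overline{\gamma_{\alpha,b}(q)}(Y\gamma_{\alpha,b})(q)$ are the cell sums
\[
B_\alpha(\mathcal C)=\sum_{\mu\in\mathcal C}\widehat Y(\mu)\,\omega^{\int_0^\alpha\kappa^2},
\]
and Parseval's identity yields
\begin{equation}\label{eq:parseval}
\sum_{\mathcal C}|B_\alpha(\mathcal C)|^2=\frac1P\,\E_b\|Y\gamma_{\alpha,b}\|_2^2 .
\end{equation}

\subsection{Few points share a cell}

Let $0<\eps<1$ and $u=\lfloor\eps p/(8r^2)\rfloor$. The first step of the next proof identifies $h_\alpha$ with the map sending a polynomial to its Taylor expansion at $\alpha$. The remaining steps are the argument of Kalev and Ta-Shma \cite{KT}, included in the form that we need.

\begin{lemma}\label{lem:KT}
Let $T\subset V^2$, and suppose that $t=r$ or $2|T|<u^{r+t}$. There are sets $G_\mu\subset\F_p$, $\mu\in T$, with $|G_\mu|\ge(1-\eps)p$, such that $h_\alpha(\mu)\ne h_\alpha(\mu')$ whenever $\mu\ne\mu'$ and $\alpha\in G_\mu\cap G_{\mu'}$.
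\end{lemma}

\begin{proof}
If $t=r$, then $h_\alpha(\mu)$ determines first $\kappa$ and then $\xi$, and we take $G_\mu=\F_p$. Otherwise put $s=r+t$.

\emph{Step 1.} Define a polynomial of degree less than $2r$ by
\[
F_\mu(X)=\xi\cdot(X-U)^{r-1}+2\int_0^X\kappa(U)(X-U)^{r-1}\,dU,
\]
where $\xi$ is paired with the coefficients in $U$. Differentiation gives
\[
F_\mu^{(j)}(\alpha)=\frac{(r-1)!}{(r-1-j)!}\,\varphi_{\mu,\alpha}\big((\alpha-U)^{r-1-j}\big)\quad(j<r),\qquad
F_\mu^{(r)}=2(r-1)!\,\kappa .
\]
Since $p>2r$, the map $\mu\mapsto F_\mu$ is injective. Moreover, $h_\alpha(\mu)=h_\alpha(\mu')$ if and only if $F_\mu-F_{\mu'}$ vanishes to order at least $s$ at $\alpha$.

\emph{Step 2.} Put $N=4r^2u$. Consider polynomials $Q(X,U_0,\dots,U_{s-1})$ of degree less than $N$ in $X$ and less than $u$ in each $U_i$. They form a space of dimension $Nu^s$. The polynomial
\[
Q[\mu](X)=Q\big(X,F_\mu(X),\dots,F_\mu^{(s-1)}(X)\big)
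\]
has degree less than $2N\le\eps p$. As $2N|T|<Nu^s$, there is $Q_0\ne0$ with $Q_0[\mu]=0$ for all $\mu\in T$.

As long as $Q_j$ involves some $U_i$, let $Q_{j+1}$ be its derivative with respect to the occurring variable $U_i$ of largest index. Because $u<p$, no $Q_j$ is zero. The sequence ends with a nonzero polynomial in $X$ alone. So for $\mu\in T$ there is a least index $j(\mu)\ge1$ with $Q_{j(\mu)}[\mu]\ne0$. Let $G_\mu$ be the set of points of $\F_p$ at which this polynomial does not vanish. Then $|G_\mu|\ge(1-\eps)p$.

\emph{Step 3.} Suppose that $\mu\ne\mu'$, $\alpha\in G_\mu\cap G_{\mu'}$ and $h_\alpha(\mu)=h_\alpha(\mu')$. By Step~1, $Q_i[\mu](\alpha)=Q_i[\mu'](\alpha)$ for all $i$. Hence $j(\mu)=j(\mu')=:j$. The polynomial $H=F_{\mu'}-F_\mu$ vanishes at $\alpha$ to some exact order $m$ with $s\le m<2r<p$. Therefore $H^{(i)}$ has exact order $m-i\ge1$ for $i<s$. Let $U_a$ be the variable of largest index in $Q_{j-1}$. Expanding $Q_{j-1}$ in the increments $H,\dots,H^{(a)}$, we get
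\[
0=Q_{j-1}[\mu']-Q_{j-1}[\mu]\equiv Q_j[\mu]\,H^{(a)}\pmod{(X-\alpha)^{m-a+1}} .
\]
But the right hand side has exact order $m-a$ at $\alpha$, a contradiction.
\end{proof}

We call an integer $K\ge1$ \emph{admissible} if $t=r$ or $2\lceil K/\eps\rceil<u^{r+t}$. For a weight $w\ge0$ on $V^2$, let $d_\alpha$ be the vector indexed by the $\alpha$-cells with entries
\[
d_\alpha(\mathcal C)=\sum_{\mu\in\mathcal C}w(\mu)-\max_{\mu\in\mathcal C}w(\mu).
\]

\begin{lemma}\label{lem:collision}
If $K$ is admissible, then $\E_\alpha\|d_\alpha\|_{(K)}\le2\eps\|w\|_1$.
\end{lemma}

\begin{proof}
Order $V^2$ by decreasing weight and cut it into blocks $T_0,T_1,\dots$ of size $K'=\lceil K/\eps\rceil$, the last one possibly smaller. Apply Lemma~\ref{lem:KT} to each block. Call $\mu$ good for $\alpha$ if $\alpha\in G_\mu$, and bad otherwise. On average over $\alpha$, the bad points have total weight at most $\eps\|w\|_1$.

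A cell contains at most one good point from each block. The one from $T_0$ weighs no more than the maximum in the cell. The others together weigh at most
\[
\sum_{i\ge1}\max_{T_i}w\le\sum_{i\ge1}\|w_{T_{i-1}}\|_1/K'\le\|w\|_1/K' .
\]
So $d_\alpha(\mathcal C)$ is at most $\|w\|_1/K'$ plus the bad weight in $\mathcal C$. Sum over at most $K$ cells and average.
\end{proof}

The following estimate bounds a linear functional of $Y$ by the action of $Y$ on chirps. It matters later that $w$ only has to dominate $\widehat Y$.

\begin{lemma}\label{lem:trace}
Suppose that $|\widehat Y|\le w$ pointwise, $\|\widehat Z\|_\infty\le A$ and $\|\widehat Z\|_1\le AK$. Then, for every $\alpha$,
\[
|\Tr(Z^*Y)|\le\|Z\|_F\big(\E_b\|Y\gamma_{\alpha,b}\|_2^2\big)^{1/2}+2PA\|d_\alpha\|_{(K)} .
\]
\end{lemma}

\begin{proof}
In each cell $\mathcal C$ choose a point $(\kappa,\xi)$ of maximal weight. Let $z$ take the value $B_\alpha(\mathcal C)\,\omega^{-\int_0^\alpha\kappa^2}$ at this point and vanish on the rest of the cell. On $\mathcal C$, the vector $\widehat Y-z$ has $\ell_1$-norm at most $2d_\alpha(\mathcal C)$. Any $K$ points meet at most $K$ cells, so $\|\widehat Y-z\|_{(K)}\le2\|d_\alpha\|_{(K)}$. By \eqref{eq:hat} and \eqref{eq:dual},
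\[
|\Tr(Z^*Y)|\le P\|\widehat Z\|_2\|z\|_2+2PA\|d_\alpha\|_{(K)} .
\]
Finally $\|\widehat Z\|_2=P^{-1/2}\|Z\|_F$, and $\|z\|_2^2$ is given by \eqref{eq:parseval}.
\end{proof}

\subsection{Size of the parameters}

In all applications $r$ is given by \eqref{eq:rL}, and
\begin{equation}\label{eq:regime}
\log p\asymp\frac{\log n}r\asymp r^2\log\log n,\qquad\log(1/\eps)=O(r\log\log n).
\end{equation}
For large $n$ we then have $u\ge1$ and $p/u\le16r^2/\eps$. Call a quantity \emph{moderate} if it is at most $\exp(O(r^2\log\log n))$. The numbers $p$, $1/\eps$ and $(p/u)^r$ are moderate, and so is a product of boundedly many moderate factors. We choose $C_0$ so large that $L$ exceeds each of the finitely many moderate quantities below.

Let $t$ be the least value for which a given $K$ is admissible. Then either $t=0$ or $u^{r+t-1}\le4K/\eps$. Hence
\begin{equation}\label{eq:size}
p^{r+t}\le\max\big\{P,\ 4p\,(p/u)^{2r}K/\eps\big\}.
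\end{equation}

\section{From finite fields to cyclic groups}\label{sec:digits}

In this section and the next we identify $\{0,\dots,P-1\}$ with $V$ through base $p$ digits. Let $k\in\Z$, let $\theta\in\R$, and let $I$ be an interval of integers such that $I$ and $I+k$ lie in $[0,P)$. Define $E(k,\theta,I)$ to be the $P\times P$ matrix with the entry $e(\theta q)$ in position $(q,q+k)$ for $q\in I$, and zeros elsewhere. Here $q+k$ is the sum of integers. Put
\[
W=(16+4\log p)^r .
\]

\begin{lemma}\label{lem:digits}
\begin{itemize}
\item[(a)] Every $E=E(k,\theta,I)$ satisfies $\|\widehat E\|_1\le W$.
\item[(b)] Let $E_j=E(k_j,\theta_j,I_j)$ be a finite family with $\|\theta_j-\theta_{j'}\|\ge1/P$ whenever $j\ne j'$ and $k_j=k_{j'}$. Then $\sum_j|\widehat{E_j}(\mu)|\le W$ for all $\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
Sort the $q\in I$ by the difference $\delta\in\Z^r$ between the digit vectors of $q+k$ and of $q$. The vectors $\delta$ which contribute to $\widehat E(\kappa,\xi)$ satisfy
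\[
|\delta_i|<p,\qquad\sum_i\delta_ip^i=k,\qquad\delta\equiv\kappa\pmod p .
\]
Let $N(k,\kappa)$ be the number of solutions. Given $\kappa$, each $\delta_i$ has at most two possible values. The same holds given $k$ and $\delta_0,\dots,\delta_{i-1}$. Thus
\begin{equation}\label{eq:carries}
\sum_kN(k,\kappa)\le2^r,\qquad\sum_\kappa N(k,\kappa)\le2^r .
\end{equation}

The $q$ belonging to $\delta$ are the elements of $I$ with $0\le q_i+\delta_i<p$ for all $i$. The latter conditions describe a box, that is, a product of intervals of digits. An initial segment of $[0,P)$ is a disjoint union of at most $r$ boxes. So the indicator of $I$ is a signed sum of at most $2r$ indicators of boxes. Over a box, the sum of
\[
e(\theta q)\,\omega^{-\xi\cdot q}=\prod_{i<r}e\big((\theta p^i-\xi_i/p)q_i\big)
\]
is a product of geometric sums. With $\psi(s)=\min\{1,(2p\|s\|)^{-1}\}$ we obtain
\begin{equation}\label{eq:pointwise}
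|\widehat E(\kappa,\xi)|\le2r\,N(k,\kappa)\prod_{i<r}\psi(\theta p^i-\xi_i/p).
\end{equation}
For every real $s_0$,
\begin{equation}\label{eq:harmonic}
\sum_{d=0}^{p-1}\ \sup_{d/p\le s\le(d+1)/p}\psi(s-s_0)\le3+\sum_{1\le j\le p/2}\frac1j\le4+\log p .
\end{equation}
Summing \eqref{eq:pointwise} over $\xi$ and $\kappa$ proves (a), since $2r\cdot2^r\le4^r$.

For (b), first fix the value of $k_j$. Modulo $1$, the corresponding $\theta_j$ have different strings $(d_0,\dots,d_{r-1})$ of first $r$ digits after the point. Moreover, $\theta_jp^i$ lies in $[d_i/p,(d_i+1)/p)$ modulo $1$. By \eqref{eq:harmonic}, the products in \eqref{eq:pointwise} sum to at most $(4+\log p)^r$. Now sum over the values of $k_j$, using \eqref{eq:carries}.
\end{proof}

\section{Recovery by Basis Pursuit}\label{sec:BP}

\subsection{A recovery lemma}

We use a standard form of the robust null space property, see \cite[Chapter 4]{FR}.

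\begin{lemma}\label{lem:nsp}
Suppose that all vectors $v$ satisfy
\begin{equation}\label{eq:nsp}
\|v_\Lambda\|_1\le\sqrt S\,\|\Psi v\|_2+\tfrac14\|v\|_1 .
\end{equation}
If $\|y-\Psi x\|_2\le\eta$, then every solution $x^\sharp$ of \eqref{eq:BP} satisfies $\|x-x^\sharp\|_1\le4\|x_{\Lambda^c}\|_1+8\sqrt S\eta$.
\end{lemma}

\begin{proof}
Let $v=x^\sharp-x$. Then $\|\Psi v\|_2\le2\eta$, and $\|x^\sharp\|_1\le\|x\|_1$ implies $\|v\|_1\le2\|v_\Lambda\|_1+2\|x_{\Lambda^c}\|_1$. Insert \eqref{eq:nsp} and rearrange.
\end{proof}

In the next two proofs we take
\[
\eps=2^{-r}W^{-3}/64,
\]
which is consistent with \eqref{eq:regime}.

\subsection{Proof of Theorem \ref{thm:many}}

Let $p$ be the least prime with $p^r\ge n$. By Bertrand's postulate, $n\le P\le2^rn$. Let $t$ be least such that $S$ is admissible. As inputs we take the $D=p^{t+1}$ vectors
\[
g_{\alpha,b}=n^{-1/2}\big(\gamma_{\alpha,b}(q)\big)_{0\le q<n}.
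\]
By \eqref{eq:size}, $D=p^{r+t+1}/P\le(1+S/n)L$.

Pad all $n\times n$ matrices with zeros to size $P\times P$. For $0\le k,\ell<n$,
\[
\pi(k,\ell)=E\big(k,\ell/n,[0,n-k)\big)+E\big(k-n,\ell/n,[n-k,n)\big).
\]
These $2n^2$ matrices form a family as in Lemma~\ref{lem:digits}(b). Given $v$ and a set $\Lambda$ with $|\Lambda|\le S$, put
\[
Y=\sum_\lambda v_\lambda\pi(\lambda),\qquad Z=\sum_{\lambda\in\Lambda}\sgn(v_\lambda)\pi(\lambda).
\]
Orthogonality of the $\pi(\lambda)$ gives $\Tr(Z^*Y)=n\|v_\Lambda\|_1$ and $\|Z\|_F^2\le nS$. Lemma~\ref{lem:digits} gives
\[
\|\widehat Y\|_1\le2W\|v\|_1,\qquad\|\widehat Z\|_\infty\le W,\qquad\|\widehat Z\|_1\le2WS .
\]
Also $\E_{\alpha,b}\|Y\gamma_{\alpha,b}\|_2^2=n\|\Psi v\|_2^2$. Apply Lemma~\ref{lem:trace} with $w=|\widehat Y|$, $A=2W$ and $K=S$. Averaging over $\alpha$, we get from the Cauchy--Schwarz inequality and Lemma~\ref{lem:collision} that
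\[
n\|v_\Lambda\|_1\le n\sqrt S\,\|\Psi v\|_2+16\,\eps PW^2\|v\|_1 .
\]
By the choice of $\eps$,
\begin{equation}\label{eq:strong}
\|v\|_{(S)}\le\sqrt S\,\|\Psi v\|_2+\frac1{4W}\|v\|_1 .
\end{equation}
Lemma~\ref{lem:nsp}, applied to the positions of the $S$ largest entries of $x$, completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:one}}

Now $p$ is the prime in \eqref{eq:window}, so that $2^{-r-1}n\le pP\le n$. Take $t=0$, and write $\gamma_j$ and $d_j$ for the objects belonging to $\alpha=j\bmod p$. Put $J=\lfloor n/P\rfloor$. Then $p\le J\le2^{r+1}p$, and
\[
g_{jP+q}=n^{-1/2}\gamma_j(q),\qquad0\le j<J,\quad0\le q<P .
\]
Both $J$ and $n/(\eps u^r)$ are moderate. We may therefore assume that $L\ge64J(1+\log n)$ and that every positive integer $S\le n/L$ is admissible. In particular $n/L\le P/32$. We prove \eqref{eq:nsp} for $v\in\C^\Omega$.

\emph{Step 1: cutting the output into pieces.} Let $I=[0,P-\lfloor n/L\rfloor)$. For $\lambda=(k,\ell)\in\Omega$ and $0\le j<J$, put $E_\lambda=E(k,\ell/n,I)$ and
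\[
Y_j=\sum_{\lambda\in\Omega}v_\lambda\,e(\ell jP/n)E_\lambda,\qquad
Z_j=\sum_{\lambda\in\Lambda}\sgn(v_\lambda)\,e(\ell jP/n)E_\lambda .
\]
For $q\in I$, the entry $(\Psi v)_{jP+q}$ involves only the $j$th piece of $g$, and it equals $n^{-1/2}(Y_j\gamma_j)(q)$. Likewise, the nonzero parts of the $Z_j$ are disjoint submatrices of $\sum_{\lambda\in\Lambda}\sgn(v_\lambda)\pi(\lambda)$. Hence
\begin{equation}\label{eq:energy}
\sum_j\|Y_j\gamma_j\|_2^2\le n\|\Psi v\|_2^2,\qquad\sum_j\|Z_j\|_F^2\le nS .
\end{equation}

\emph{Step 2: using the expansion.} The operators $Y_j$ vary with $j$, but all $\widehat{Y_j}$ are dominated by the single weight $w=\sum_\lambda|v_\lambda||\widehat{E_\lambda}|$. Since $\Lambda$ is separated and $L/n\ge1/P$, Lemma~\ref{lem:digits} gives
\[
\|w\|_1\le W\|v\|_1,\qquad\|\widehat{Z_j}\|_\infty\le W,\qquad\|\widehat{Z_j}\|_1\le WS .
\]
Each residue modulo $p$ occurs at most $2J/p$ times among the $j$. So Lemma~\ref{lem:collision} yields $\sum_j\|d_j\|_{(S)}\le4J\eps W\|v\|_1$. By Lemma~\ref{lem:trace}, the Cauchy--Schwarz inequality, \eqref{eq:energy} and $JP\le n$,
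\begin{equation}\label{eq:step2}
\frac1n\sum_j|\Tr(Z_j^*Y_j)|\le\sqrt S\,\|\Psi v\|_2+8\eps W^2\|v\|_1\le\sqrt S\,\|\Psi v\|_2+\tfrac18\|v\|_1 .
\end{equation}

\emph{Step 3: reassembling the pieces.} Let $\Phi(m)=n^{-1}\sum_{j<J}\sum_{q\in I}e\big(m(jP+q)/n\big)$. Then
\begin{equation}\label{eq:step3}
\frac1n\sum_j\Tr(Z_j^*Y_j)=\sum_{(k,\ell)\in\Lambda}\overline{\sgn(v_{k,\ell})}\sum_{\ell'\in\Z_n}v_{k,\ell'}\,\Phi(\ell'-\ell).
\end{equation}
The intervals $jP+I$ miss at most the fraction $1/32+1/p\le1/16$ of $\Z_n$. Thus $|\Phi(m)-\mathbf 1_{m=0}|\le1/16$ for all $m\in\Z_n$. Summing $J$ geometric series also gives $|\Phi(m)|\le J/(2|m|)$ for $m\ne0$, where $|m|$ is the cyclic distance to $0$.

Fix $(k,\ell')$. Among the $\ell$ with $(k,\ell)\in\Lambda$, at most one has $|\ell-\ell'|<L/2$. For each $i\ge1$, at most two have $(i-\frac12)L\le|\ell-\ell'|<(i+\frac12)L$. Therefore
\[
\sum_{\ell:\,(k,\ell)\in\Lambda}|\Phi(\ell'-\ell)-\mathbf 1_{\ell=\ell'}|\le\frac1{16}+\frac{2J(1+\log n)}L\le\frac18 .
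\]
So \eqref{eq:step3} differs from $\|v_\Lambda\|_1$ by at most $\|v\|_1/8$. Together with \eqref{eq:step2} this proves \eqref{eq:nsp}, and Lemma~\ref{lem:nsp} applies. \qed

\subsection{Proof of Proposition \ref{prop:alltop}}

We use a vector that is concentrated in two mutually unbiased bases. Discrete Gaussians serve a similar purpose in \cite{BLM}.

The families $\{\pi(0,\ell)g\}_\ell$ and $\{\pi(1,m)g\}_m$ are orthonormal bases. Completing the square in a Gauss sum gives
\[
\langle\pi(1,m)g,\pi(0,\ell)g\rangle=\frac1n\sum_qe\Big(\frac{3q^2+(3+m-\ell)q+1}n\Big)=\frac{a_mb_\ell}{\sqrt n}\,e\Big(\frac{6^{-1}m\ell}n\Big),
\]
where $|a_m|=|b_\ell|=1$ and $6^{-1}$ is taken modulo $n$. Let $H=\lceil\sqrt n\rceil$ and $d=\lfloor n/(2H-1)\rfloor$. Put $x_{1,dj}=\overline{a_{dj}}(1-|j|/H)$ for $|j|<H$, and let the other entries be zero. The frequencies of $x$ are at least $d$ apart, and $\|x\|_1=H$. The Fej\'er kernel is nonnegative, so the coefficients of $\Psi_gx$ in the first basis have $\ell_1$-norm
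\[
\frac1{\sqrt n}\sum_\ell\sum_{|j|<H}\Big(1-\frac{|j|}H\Big)e\Big(\frac{6^{-1}dj\ell}n\Big)=\sqrt n<H .
\]
Thus $x$ is not a minimizer. \qed

\section{Recovery off the grid}\label{sec:offgrid}

We deduce Theorem~\ref{thm:offgrid} from \eqref{eq:strong}. The kernel below, and the splitting of a measure into local moments and a remainder, come from Cand\`es and Fernandez-Granda \cite{CF}. Constants in this section do not depend on $\Delta\ge4$.

Let $H=\lfloor n/4\rfloor$ and
\[
\mathcal K(s)=\prod_{i=1}^2\Big(\frac{\sin(\pi Hs_i/n)}{H\sin(\pi s_i/n)}\Big)^4,\qquad s\in(\R/n\Z)^2 .
\]
This is an even trigonometric polynomial of degree less than $n/2$ in each variable, and $\mathcal K(0)=1$. With $|s|$ the distance to $0$, the usual estimates for the Dirichlet kernel give
\[
0\le\mathcal K(s)\le1-c\min\{1,|s|^2\},\qquad|\partial^a\mathcal K(s)|\le C(1+|s|)^{-4}\quad(|a|\le3).
\]
The Hessian at $0$ is $-h$ times the identity, with $c\le h\le C$.

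Let $\nu_0=\sum_jx_j\delta_{\lambda_j}$ with all $x_j\ne0$. We may assume $\nu_0\ne0$. Let $\nu$ be feasible with $\|\nu\|_{TV}\le\|\nu_0\|_{TV}$, and put $\zeta=\nu-\nu_0$ and $v=x(\zeta)$. Partition the torus into Borel sets $V_j$ on which $\lambda_j$ is a nearest atom. Define
\[
a_j=\zeta(V_j),\qquad b_j=\int_{|s-\lambda_j|\le1}(s-\lambda_j)\,d\zeta,\qquad R_j=\int_{V_j}\min\{1,|s-\lambda_j|^2\}\,d|\zeta| ,
\]
and let $M=\sum_j(|a_j|+|b_j|)$ and $R=\sum_jR_j$. If $M=R=0$, then $\zeta=0$, so this is what we have to show.

If $F$ and its derivatives up to order two are bounded by $A$ on $V_j$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\Big|\int_{V_j}F\,d\zeta-F(\lambda_j)a_j-\nabla F(\lambda_j)\cdot b_j\Big|\le CAR_j .
\end{equation}
Apply this first to $F(s)=\sum_{k,\ell}\overline{\sgn(v_{k,\ell})}\,\mathcal D(s_1-k)\mathcal D(s_2-\ell)$. The Lebesgue constant and Bernstein's inequality allow $A=C\log^2n$. Hence $\|v\|_1\le C(M+R)\log^2n$. Since $\Psi v=0$, and $W$ grows faster than any power of $\log n$, \eqref{eq:strong} implies
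\begin{equation}\label{eq:small}
\|v\|_{(S)}\le o(1)\,(M+R).
\end{equation}

Next let $F_j(s)=(a_j'\mathcal K-h^{-1}b_j'\cdot\nabla\mathcal K)(s-\lambda_j)$, where $a_j'\in\C$ and $b_j'\in\C^2$ have norm at most $1$. At $\lambda_j$ this function has value $a_j'$ and gradient $b_j'$. The sum $F=\sum_jF_j$ is reproduced by the Dirichlet kernel from its values on the grid, so $\int F\,d\zeta=\sum_\lambda F(\lambda)v_\lambda$. These values are bounded by $C$ and have $\ell_1$-norm at most $CS$. Thus $|\int F\,d\zeta|\le C\|v\|_{(S)}$ by \eqref{eq:dual}. By separation, $F-F_j$ and its derivatives up to order two are bounded by $C\Delta^{-4}$ on $V_j$. From \eqref{eq:taylor} and \eqref{eq:small} we obtain
\begin{equation}\label{eq:local}
\Big|\sum_j\int_{V_j}F_j\,d\zeta\Big|\le\rho\,(M+R),\qquad\rho=C\Delta^{-4}+o(1).
\end{equation}

Choose $a_j',b_j'$ with $a_j'a_j+b_j'\cdot b_j=|a_j|+|b_j|$. Then \eqref{eq:taylor} and \eqref{eq:local} give
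\[
M\le CR+\rho(M+R).
\]
Now choose instead $a_j'=\overline{\sgn(x_j)}$ and $b_j'=0$. As $|\nu|$ and $|\zeta|$ agree away from the atoms,
\[
\operatorname{Re}\sum_j\int_{V_j}F_j\,d\zeta\le\|\nu\|_{TV}-cR-\|\nu_0\|_{TV}\le-cR .
\]
Hence $cR\le\rho(M+R)$. Altogether $M+R\le C\rho(M+R)$. For $\Delta$ and $n$ large this forces $M=R=0$. \qed

\section{Recovery in almost linear time}\label{sec:fast}

\subsection{A decoder over the finite field}

The decoder follows the scheme of Berinde, Indyk and Ru\v zi\'c \cite{BIR}. As in \cite{CI}, a large entry is located one coordinate at a time.

Let $H_K\tilde z$ be obtained from $\tilde z$ by keeping its $K$ largest entries. For all $z,\tilde z$,
\begin{equation}\label{eq:threshold}
\|z-H_K\tilde z\|_1\le\sigma_K(z)+3\|z-\tilde z\|_{(K)} .
\end{equation}
Indeed, let $T$ be the set of entries kept and $\delta=\|z-\tilde z\|_{(K)}$. The left side is at most $\delta+\|z\|_1-\|z_T\|_1$, and $\|z_T\|_1\ge\|\tilde z\|_{(K)}-\delta\ge\|z\|_{(K)}-2\delta$.

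\begin{lemma}\label{lem:decoder}
Let $K$ be admissible, $\eps\le1/48$ and $N\ge1$. Suppose that we know the images under $Y$ of the vectors
\begin{equation}\label{eq:probes}
q\mapsto\omega^{jq_i}\gamma_{\alpha,b}(q),\qquad\alpha,j\in\F_p,\quad b\in\F_p^t,\quad0\le i<r .
\end{equation}
Then $N(p^{r+t}+K)p^{O(1)}$ operations suffice to list the nonzero entries of a vector $\tilde z$ with
\[
\|\widehat Y-\tilde z\|_{(K)}\le16\eps\,\sigma_K(\widehat Y)+2^{-N}\|\widehat Y\|_1 .
\]
\end{lemma}

\begin{proof}
Let $z=\widehat Y$. Replacing the chirp by \eqref{eq:probes} multiplies \eqref{eq:action} by $\omega^{j\kappa_i}$. We take Fourier transforms in $(q,b,j)$, one coordinate at a time. For every $\alpha$, $i$ and $\mathcal C$, this gives the $p$ partial sums of $B_\alpha(\mathcal C)$ in which the value of $\kappa_i$ is prescribed.

For each $\alpha$ and $\mathcal C$, choose each $\kappa_i$ to be a value with partial sum of largest modulus. If $\mathcal C$ contains a point $(\kappa,\xi)$, which is then unique, assign to it the value $B_\alpha(\mathcal C)\omega^{-\int_0^\alpha\kappa^2}$. Set all other entries to zero, and call the result $z^\alpha$.

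Let $w=|z|$. If the largest weight in $\mathcal C$ exceeds $d_\alpha(\mathcal C)$, the procedure finds its position, and the $\ell_1$-error on $\mathcal C$ is at most $2d_\alpha(\mathcal C)$. Otherwise $\|z_{\mathcal C}\|_1\le2d_\alpha(\mathcal C)$, and the error is at most $4d_\alpha(\mathcal C)$. By Lemma~\ref{lem:collision}, the average $\mathcal R(z)=\E_\alpha z^\alpha$ satisfies
\[
\|z-\mathcal R(z)\|_{(K)}\le8\eps\|z\|_1 .
\]

Now put $z_0=0$, $\tilde z_j=z_j+\mathcal R(z-z_j)$ and $z_{j+1}=H_K\tilde z_j$. The partial sums for $z-z_j$ are found by subtracting the contributions of at most $K$ known entries. So each round costs $(p^{r+t}+K)p^{O(1)}$ operations. By \eqref{eq:threshold},
\[
\|z-z_{j+1}\|_1\le\sigma_K(z)+\tfrac12\|z-z_j\|_1 .
\]
Hence $\|z-z_N\|_1\le2\sigma_K(z)+2^{-N}\|z\|_1$, and $\tilde z=\tilde z_N$ is as claimed.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fast}}

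The sharp cutoffs of Section~\ref{sec:digits} produce slowly decaying coefficients, so we replace them by Gaussians. Let
\[
\beta=\lceil n^{1/r}\rceil,\qquad m=\lceil\log n\rceil,\qquad\tau=m\beta,
\]
and let $p$ be the least prime in $[m^2\beta,2m^2\beta]$. Then $n\le P\le(4m^2)^rn\le n^2$. We now identify $V$ with $\mathcal B=\{q\in\Z^r:\|q\|_\infty<p/2\}$. A quantity is called \emph{negligible} if it is bounded by $n^{O(1)}e^{-cm^2}\|x\|_1$. A sum of polynomially many negligible terms is negligible.

\emph{Step 1: lifting the operator.} For $q\in\Z^r$ put
\[
\iota(q)=\sum_iq_i\beta^i\bmod n,\qquad G(q)=e^{-\pi|q|^2/\tau^2},\qquad\theta_\ell=(\ell\beta^i/n)_{i<r}.
\]
Let $A$ be the $n\times P$ matrix whose column $q\in\mathcal B$ has the single nonzero entry $G(q)$ in row $\iota(q)$. Let $Y=(\sqrt2p/\tau)^rA^*\Gamma A$. Our inputs are the images under $A$ of the vectors \eqref{eq:probes}. Applying $A^*$ to the outputs and rescaling provides the data for Lemma~\ref{lem:decoder}. We have
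\[
(A^*\Gamma A)(q,q')=G(q)G(q')\sum_\ell x_{\iota(q'-q),\ell}\;e(\theta_\ell\cdot q).
\]

Consider the sum \eqref{eq:hat} for $\kappa\in\mathcal B$. If $q'\equiv q+\kappa\pmod p$ but $q'\ne q+\kappa$, then $q$ or $q'$ has a coordinate of modulus greater than $p/4\ge m\tau/4$, and the term is negligible. The Gaussian tails outside $\mathcal B$ also contribute a negligible amount. We may thus put $q'=q+\kappa$ and sum over all $q\in\Z^r$. Poisson summation gives
\[
\Big(\frac{\sqrt2}\tau\Big)^r\sum_{q\in\Z^r}G(q)G(q+\kappa)e(s\cdot q)=\sum_{j\in\Z^r}\mathcal G(\kappa,s-j),
\]
where
\[
\mathcal G(\kappa,s)=e(-s\cdot\kappa/2)\exp\Big(-\frac{\pi|\kappa|^2}{2\tau^2}-\frac{\pi\tau^2|s|^2}2\Big).
\]
Let $s_{\ell,\xi}\in[-\frac12,\frac12)^r$ represent $\theta_\ell-\xi/p$ modulo $\Z^r$. Up to a negligible error,
\begin{equation}\label{eq:peaks}
\widehat Y(\kappa,\xi)=\sum_{\ell:\ \|s_{\ell,\xi}\|_\infty<1/(4\beta)}x_{\iota(\kappa),\ell}\;\mathcal G(\kappa,s_{\ell,\xi}).
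\end{equation}

This sum has at most one term. Otherwise some $\ell\not\equiv0\pmod n$ would satisfy $\|\ell\beta^i/n\|<1/(2\beta)$ for all $i<r$. Induction on $i$ would then give $\|\ell\beta^{r-1}/n\|=\beta^{r-1}\|\ell/n\|\ge1/\beta$, which is absurd.

\emph{Step 2: sparsity of the lift.} The set $\mathcal B$ is covered by $(2m^2)^r$ cubes of side $\beta$. On each cube, $\sum_iq_i\beta^i$ runs once through $\beta^r\le2^rn$ consecutive integers. So each $k$ has at most $(4m^2)^r$ preimages in $\mathcal B$ under $\iota$. Each $\ell$ occurs in \eqref{eq:peaks} for at most $(2m^2)^r$ values of $\xi$. Put $W'=(8m^4)^r$ and $K=W'S$. Since $|\mathcal G|\le1$, up to negligible errors we have
\[
\sigma_K(\widehat Y)\le W'\sigma_S(x),\qquad\|\widehat Y\|_1\le W'\|x\|_1 .
\]
Apply Lemma~\ref{lem:decoder} with $\eps=1/(96W')$, $N=m^2$, and the least $t$ for which $K$ is admissible. It returns $\tilde z$ with $\|\widehat Y-\tilde z\|_{(K)}\le\sigma_S(x)/6$, up to a negligible error.

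\emph{Step 3: reading off the coefficients.} For $\lambda=(k,\ell)$ let $\mu(\lambda)=(\kappa,\xi)$, where $\kappa$ is the vector of base $\beta$ digits of $k$, and $\xi$ is $p\theta_\ell$ rounded to the nearest integer vector and reduced modulo $p$. Then $\|s_{\ell,\xi}\|_\infty\le1/(2p)$, so $\lambda\mapsto\mu(\lambda)$ is injective by Step~1. By \eqref{eq:peaks}, $\widehat Y(\mu(\lambda))$ equals $\mathcal G_\lambda x_\lambda$ up to a negligible error, where
\[
\mathcal G_\lambda=\mathcal G(\kappa,s_{\ell,\xi}),\qquad|\mathcal G_\lambda|\ge e^{-\pi r/m^2}\ge\tfrac12 .
\]
Put $\tilde x_\lambda=\tilde z(\mu(\lambda))/\mathcal G_\lambda$. Then $\|x-\tilde x\|_{(S)}\le\sigma_S(x)/3$ up to a negligible error. By \eqref{eq:threshold}, $x^\sharp=H_S\tilde x$ satisfies the asserted bound.

The nonzero entries of $\tilde x$ are found from those of $\tilde z$ by means of a sorted table of the $n$ rounded vectors $p\theta_\ell$. The parameters obey \eqref{eq:regime}, and $P/n$ and $W'$ are moderate. By \eqref{eq:size}, the number $rp^{t+2}$ of inputs is at most $(1+S/n)L$, and the number of operations is at most $(n+S)L$. \qed

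\end{document}
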